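\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\half}{\frac{1}{2}}

\begin{document}
\baselineskip=0.6cm

\begin{center}
{\LARGE\bf Accelerating universe, the minimum size of\\[.3em] WEP violation and antihydrogen atoms}\\[.8em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\large\bf Abstract}\\[.6em]
Fujii argued, within one scalar-tensor model, that the acceleration of the universe entails a violation of the Weak Equivalence Principle (WEP). We derive a quantitative statement for any number of ghost-free scalar fields, with any potential and any conformal couplings. It is an inequality that relates the expansion rate and the lensing potential to the Brans-Dicke parameter and to the difference in free fall between dark and ordinary matter. Current fits favor an epoch with $w<-1$. A theory that reproduces both the expansion and the lensing potential of these fits, with ordinary matter decoupled from the scalars, must make dark matter fall faster than hydrogen by at least 4.8--7.4\%. This bound is optimal. The extra attraction between dark particles must reach 5.1--7.9\% of gravity on the scales where lensing is observed. This is twelve times the best existing lower bound, which uses the expansion alone, and it cannot be raised by more than 12\%. We also give the bounds that remain when lensing is reproduced only approximately. If vector fields were to supply the violation instead, antihydrogen would fall at least 35\% faster than hydrogen. The numbers are conditional on the fits, whose preference for evolving dark energy is about $3\sigma$.
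\end{minipage}
\end{center}

\section{Introduction}

In general relativity, hydrogen, antihydrogen and dark matter all fall alike. Unified theories usually contain further light fields, which Fujii \cite{fujii} called Non Geometric Gravitational Fields (NGGF). They need not couple to all bodies in the same way, and so they can violate WEP. By WEP we mean the universality of free fall, with dark matter counted among the falling bodies.

The main claim of \cite{fujii} is that cosmology requires such a violation. The argument concerns one scalar field with a cosmological constant in the Jordan frame. Its attractor solution is unacceptable with the universal coupling of Brans and Dicke \cite{bd}, and the remedy breaks WEP. This leaves open how large the violation must be, and whether another potential or further fields could avoid it.

Observation now allows these questions to be made precise. Baryon acoustic oscillations, supernovae and the microwave background favor a dark energy whose equation of state was $w<-1$ in the past \cite{desi,dovekie}. A scalar field coupled to dark matter can imitate this behavior \cite{dck,models}. The strongest general result we know is due to Sapone and Arratia \cite{sa}. They consider one canonical field with an arbitrary potential, at rest at recombination. They show that the fitted expansion history requires a coupling $\beta\geq0.047$--$0.058$, or a force of 0.43--0.66\% of gravity within the range of the field. They also observe that the necessary loss of mass reduces the lensing per unit clustering of dark matter. On their minimal solutions the lensing potential is 6--9\% below that of the fit.

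We start from this observation and ask what it takes to reproduce the lensing potential as well. We thus use one more input than \cite{sa}, whose bound is sharp for the expansion alone. In return we obtain a bound on the difference in free fall itself, and a twelve times larger bound on the force. We need no condition at recombination and no assumption on the number of fields or on the range of the force. The basic inequality also covers theories in which ordinary matter couples to the scalars.

\section{How much WEP violation in cosmology?}

\subsection{Accelerating universe}

We use reduced Planckian units and consider a flat universe at times when radiation is negligible. The scale factor $a$, the time $t$ and $H=\dot a/a$ are measured with atomic clocks. Observers fit the data with
\beq
3H^2=\rho_m+\rho_{\rm DE},\qquad \rho_m\propto a^{-3},\qquad w=w_0+w_a(1-a).
\label{fit}
\eeq
We call this the fitted model. A fraction $f_c\approx0.84$ of $\rho_m$ is dark, and the baryon density is $\rho_b=(1-f_c)\rho_m$. We write $\Omega_m=\rho_m/3H^2$ and define $D$ by
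\beq
-2\dot H=(1-D)\rho_m .
\label{D}
\eeq
For (\ref{fit}) this gives
\beq
D=-(1+w)\,r,\qquad \Omega_m=\frac1{1+r},\qquad
r=\frac{1-\Omega_{m0}}{\Omega_{m0}}\,a^{-3(w_0+w_a)}e^{-3w_a(1-a)} .
\label{Dfit}
\eeq
In the current fits $D$ is positive for $z\gtrsim0.4$ and peaks at 4--6\% near $z=0.8$. The derivations below use only (\ref{D}), and (\ref{Dfit}) serves for the numbers.

Now take a linear perturbation with comoving wave number $k\gg aH$. Let $\Phi$ be the lensing potential, the mean of the two metric potentials. In the fitted model
\beq
\nabla^2\Phi=\half a^2\rho_m\delta,\qquad \ddot\delta+2H\dot\delta=\half\rho_m\delta ,
\label{growth}
\eeq
with $\delta$ the growing mode. This $\Phi$ is part of the fit, since it determines the lensing of the microwave background.

In a general theory, let $\delta_b$ be the contrast in the number density of ordinary matter, with the sign of the mode chosen so that $\delta_b>0$. We define the lensing density $\rho_L$ and the ratio $\Sigma$ by
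\beq
\nabla^2\Phi=\half a^2\rho_L\delta_b,\qquad \rho_L=\Sigma\rho_m .
\label{rhoL}
\eeq
The fitted model has $\Sigma=1$. Both $H$ and $\rho_L$ refer only to light and to ordinary matter.\footnote{Decoupling leaves a non-growing difference between the baryon and dark matter contrasts, of a per cent or less of $\delta$ at $z\approx1$. It solves the homogeneous form of (\ref{euler}) below and is present in the fitted model too. We take it to be removed from $\delta_b$.}

\subsection{Scalar-tensor theory}

In the Einstein conformal frame (ECF), marked by a star, we take the general Lagrangian \cite{def}
\beq
{\cal L}=\sqrt{-g_*}\left(\half R_*-\half G_{IJ}(\sigma)\,g_*^{\mu\nu}\partial_\mu\sigma^I\partial_\nu\sigma^J-V(\sigma)\right)+{\cal L}_{\rm matter}.
\label{lag}
\eeq
The metric $G_{IJ}$ is positive definite and defines all products of vectors in field space. The potential is arbitrary. Ordinary matter has constant masses in the Jordan conformal frame (JCF), with metric $g_{\mu\nu}=A^2(\sigma)g_{*\mu\nu}$. Dark matter consists of any number of cold conserved species, whose masses are arbitrary functions of $\sigma$ \cite{coupled}.\footnote{Derivative interactions such as kinetic braiding lie outside (\ref{lag}). They can produce $w<-1$ without any violation of WEP \cite{kgb}.}

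Fix a time interval $I$. Let $\omega>-1$ be a constant such that, along the background during $I$,
\beq
|\partial_\sigma\ln A|^2\leq\frac1{6+4\omega}.
\label{omega}
\eeq
For one field with $A=e^{-\zeta\sigma}$, equality is the relation $\zeta^{-2}=6+4\omega$ used in \cite{fujii}. The Cassini experiment gives $\omega>4\times10^4$ in the solar system today \cite{cassini}.

Let $\rho$ be the true density of all matter in JCF, which need not equal $\rho_m$. The background equation in ECF is
\[
-2\,dH_*/dt_*=\rho_*+|d\sigma/dt_*|^2 .
\]
We have $dt=A\,dt_*$, $a=Aa_*$ and $\rho_*=A^4\rho$. With $h=\dot A/A$ it follows that $H_*=A(H-h)$, and hence\footnote{For one field, this is the relation used to reconstruct scalar-tensor theories from observation \cite{beps}.}
\beq
A^2\rho+|\dot\sigma|^2=-2\dot H+2(\dot h-Hh)+2h^2 .
\label{back}
\eeq
The Cauchy-Schwarz inequality and (\ref{omega}) give $|\dot\sigma|^2\geq(6+4\omega)h^2$. Therefore
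\[
A^2\rho\leq-2\dot H+2a\frac{d}{dt}\frac ha-4(\omega+1)h^2 .
\]
Multiply by $\psi^2/a$, where $\psi(t)$ is any smooth function vanishing at the ends of $I$, and integrate by parts. The terms containing $h$ obey
\[
-4h\psi\dot\psi-4(\omega+1)h^2\psi^2\leq\frac{\dot\psi^2}{\omega+1},
\]
as one sees by completing the square. We obtain
\beq
\int_I A^2\rho\,\psi^2\,\frac{dt}a\leq\int_I\left(-2\dot H\psi^2+\frac{\dot\psi^2}{\omega+1}\right)\frac{dt}a .
\label{hardy}
\eeq
The expansion thus limits how much matter there can be, whatever the scalar fields do.

We next ask how much matter the lensing requires. The potential $\Phi$ is the same in both frames. In ECF the linearized Einstein equations give
\beq
\nabla^2\Phi=\half a_*^2(\rho_*\delta_m+W),\qquad
W=\sigma'\cdot(\delta\sigma)'-\delta\sigma\cdot\sigma''-|\sigma'|^2\Phi .
\label{poisson}
\eeq
Here a prime is the covariant derivative with respect to $t_*$, and $\delta_m$ is the mass-weighted mean of the number contrasts of all species.\footnote{Each contrast is taken in the rest frame of its species. The terms proportional to $\delta\sigma$ in the comoving density add up to $(\partial_\sigma V+\partial_\sigma\rho_*+3H_*\sigma')\cdot\delta\sigma$, with $\partial_\sigma\rho_*$ taken at fixed number densities. By the background equation this equals $-\sigma''\cdot\delta\sigma$.}

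Neither the potential nor the scalar masses appear in $W$. When the fields vary on the Hubble time and $\delta\sigma=O(\Phi)$, the term $W$ is smaller than the other by $(aH/k)^2$. We neglect it, as is usual inside the horizon, and return to this assumption at the end of the subsection. Then
\beq
\rho_L=A^2\rho\,\delta_m/\delta_b .
\label{lens}
\eeq
Let $1+\Delta$ be the maximum of $\delta_m/\delta_b$ on $I$, and assume $\rho_L>0$. Then $A^2\rho\geq\rho_L/(1+\Delta)$, and (\ref{hardy}) gives our basic result,
\beq
1+\Delta\ \geq\
\frac{\displaystyle\int_I\rho_L\,\psi^2\,dt/a}
{\displaystyle\int_I\left[-2\dot H\psi^2+\dot\psi^2/(\omega+1)\right]dt/a}
\qquad\mbox{for every }\psi .
\label{master}
\eeq
It involves only averages over $I$, and the derivative of $H$ can be removed by partial integration.

For an explicit form, let $N=\ln a$ run from $N_1$ to $N_1+L$ on $I$. Let $D_1$, $\Sigma_1$ and $\Omega_1$ be the minima of $D$, $\Sigma$ and $\Omega_m$ there. Choose $\psi=a^{5/4}S$ with $S=\sin[\pi(N-N_1)/L]$. Since $H/a=Ca^{-5/2}\Omega_m^{-1/2}$ with a constant $C$,
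\begin{align*}
\int_I\rho_m\psi^2\frac{dt}a&=3C\int\Omega_m^{1/2}S^2\,dN\geq\frac{3CL}2\,\Omega_1^{1/2},\\
\int_I\dot\psi^2\frac{dt}a&=C\int\Omega_m^{-1/2}\left(\frac{dS}{dN}+\frac54S\right)^2dN
\leq\frac{CL}{2\,\Omega_1^{1/2}}\left(\frac{\pi^2}{L^2}+\frac{25}{16}\right).
\end{align*}
Hence
\beq
(1+\Delta)\left[1-D_1+\frac{\pi^2/L^2+25/16}{3\Omega_1(\omega+1)}\right]\geq\Sigma_1 .
\label{explicit}
\eeq

To see that $\Delta>0$ is a violation of WEP, note that the continuity equation of species $i$ gives
\beq
\ddot\delta_i+2H\dot\delta_i=s_i ,
\label{euler}
\eeq
where $-s_i$ is the divergence of its peculiar acceleration. For a dark species $c$ we define the E\"otv\"os ratio $\eta=s_c/s_b-1$. It is the fractional excess of its acceleration over that of ordinary matter at the same place. The solution of (\ref{euler}) from an early time $t_1$ is
\beq
\delta_i(t)=\delta_i(t_1)+K(t,t_1)\,(a^2\dot\delta_i)_{t_1}+\int_{t_1}^tK(t,t')\,(a^2s_i)_{t'}\,dt',
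\label{green}
\eeq
with the non-negative kernel $K(t,t')=\int_{t'}^tdt''/a^2$.

We assume that ordinary matter is attracted by overdensities, so that $s_b$ and $\dot\delta_b$ are positive. Let $\bar\eta$ be the maximum of $\eta$ between $t_1$ and $t$. We also assume that dark matter has no larger lead at $t_1$, that is, $\delta_c\leq(1+\bar\eta)\delta_b$ and $\dot\delta_c\leq(1+\bar\eta)\dot\delta_b$ there. This includes the usual case in which the two start together. By (\ref{green}) and its time derivative, the inequalities persist:
\beq
\delta_c\leq(1+\bar\eta)\,\delta_b,\qquad\dot\delta_c\leq(1+\bar\eta)\,\dot\delta_b .
\label{lead}
\eeq
Since $\delta_m$ is a weighted mean, $\Delta>0$ implies $\bar\eta\geq\Delta$ for at least one dark species.

From here on we take $A=1$, so that ECF is the physical frame, as Fujii also concluded it should be. We also take a single dark species, of mass $m(\sigma)$ and density $\rho_c$. Equations (\ref{back}) and (\ref{lens}) become
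\beq
\rho_c+|\dot\sigma|^2=(f_c-D)\rho_m,\qquad \rho_c\delta_c=(\rho_L-\rho_b)\delta_b .
\label{two}
\eeq
If $\rho_L>\rho_b$, they give at each instant
\beq
\bar\eta\ \geq\ \frac{\delta_c}{\delta_b}-1\ \geq\ \frac{D+\Sigma-1}{f_c-D}.
\label{eta}
\eeq
The lensing deficit noticed in \cite{sa} can therefore be made up only if dark matter is displaced farther than ordinary matter. We may summarize as follows.
\begin{itemize}
\item If WEP holds, then $\Delta=0$. An epoch with $D>0$ then requires either a lensing deficit or a small $\omega$, according to (\ref{explicit}).
\item If $A=1$ and the fitted $H$ and $\Phi$ are both reproduced, the baryons move as in the fitted model, so $\Sigma=1$. Dark matter must then violate WEP by at least $D/(f_c-D)$.
\end{itemize}

The term $W$ can matter if a scalar field oscillates or spins so fast that it clusters like dark matter. The second conclusion then still holds for the velocity of the dark sector as a whole. The momentum constraint reads, without approximation,
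\[
2(\dot\Phi+H\Phi)=-\rho_bv_b-(f_c-D)\rho_m\,v_d .
\]
Here $v_b$ is the velocity potential of the baryons. The quantity $v_d$ is the mean of that of dark matter and that of the scalars, $-\dot\sigma\cdot\delta\sigma/|\dot\sigma|^2$, with the non-negative weights $\rho_c$ and $|\dot\sigma|^2$. If $H$ and $\Phi$ are those of the fit, then so is $v_b$, because $\dot v_b=-\Phi$. By (\ref{growth}) the left-hand side then equals $-\rho_mv_b$. Hence $v_d/v_b=1+D/(f_c-D)$.

\subsection{Strength of the force}

Part of $\eta$ is not due to a static force, since a particle that loses mass at fixed momentum speeds up. To compare with \cite{sa} we must separate the two effects. With $\beta=\partial_\sigma\ln m$, the dark matter obeys \cite{coupled}
\beq
\ddot\delta_c+\left(2H+\frac{\dot m}m\right)\dot\delta_c=\half\rho_L\delta_b+\half\alpha_5\,\rho_c\delta_c .
\label{dm}
\eeq
The function $\alpha_5(t,k)$ is defined by $\nabla^2(\beta\cdot\delta\sigma)=\alpha_5a^2\rho_c\delta_c/2$. It is the actual strength of the scalar force relative to gravity at wave number $k$, including any Yukawa suppression. For light fields $\alpha_5=2|\beta|^2$.

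Suppose that $H$ and $\Phi$ are those of the fitted model between $t_1$ and $t$, so that $\delta_b=\delta$. Suppose also that $D\geq0$ and $\Omega_m\leq1$ at all times up to $t$, as is true of the fits for $z\gtrsim0.4$. Let $\alpha_5\leq\alpha_0$ between $t_1$ and $t$, with $\alpha_0\geq0$, and put
\[
\ell=\ln(\delta_c/\delta),\qquad \ell_0=\ln(1+f_c\alpha_0).
\]
As initial conditions we take a common growth rate, $\dot\ell(t_1)=0$, and a lead $\ell(t_1)\leq\ell_0$.

By (\ref{two}), $m\propto e^{-\ell}$ and
\beq
\ell\geq\ln\frac{f_c}{f_c-D}\geq0 .
\label{ellmin}
\eeq
Multiplying (\ref{dm}) by $a^2m$ and using (\ref{growth}), we find
\[
\frac d{dt}\left(a^2\delta\,\dot\ell\right)=\half a^2\rho_m\delta\left[(1+f_c\alpha_5)e^{-\ell}-1\right].
\]
Introduce a new time by $d\tau=(\rho_m/2)^{1/2}dt$, and write $f=d\ln\delta/dN$ and $x=\Omega_m^{1/2}$. The result is the inequality for a damped oscillator,
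\beq
\frac{d^2\ell}{d\tau^2}+\gamma\frac{d\ell}{d\tau}\leq e^{\ell_0-\ell}-1,\qquad
\gamma=\frac{f+1/2}{\sqrt{3/2}\;x}.
\label{osc}
\eeq
We show that it is damped too strongly to overshoot $\ell_0$ by much.

First we bound $\gamma$. Equation (\ref{growth}) is equivalent to ${\cal R}[f]=3x^2/2$, where
\[
{\cal R}[f]\equiv\frac{df}{dN}+f^2+\left[2-\frac32(1-D)x^2\right]f .
\]
Equation (\ref{D}) gives $dx/dN=-\frac32x\,[1-(1-D)x^2]$. Direct substitution then yields
\beq
{\cal R}\left[\frac{3x-1}2\right]=\frac32x^2-\frac34\left[(1-x)(1+2x)+Dx^2\right],\qquad
{\cal R}[cx]=\frac{cx}2+c^2x^2 ,
\label{riccati}
\eeq
for any constant $c$. So $(3x-1)/2$ is a subsolution and $x$ is a supersolution. Both tend to 1 as $a\to0$, as $f$ does.\footnote{In each case the difference $y$ that is claimed to be non-negative obeys $dy/dN+Py\geq0$, with $y\to0$ and $P\to5/2$ as $a\to0$. Thus $y\exp\int P\,dN$ starts from zero and never decreases.} Therefore
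\beq
(3x-1)/2\leq f\leq x,\qquad\gamma\geq\gamma_0\equiv\sqrt{3/2}.
\label{damp}
\eeq

Now assume $\ell_0\leq0.1$. Take any instant at which $v=d\ell/d\tau$ is positive, and go back to the last instant at which $v=0$. On this stretch $v$ is a function of $\ell$, with
\beq
\frac d{d\ell}\frac{v^2}2\leq e^{\ell_0-\ell}-1-\gamma_0v .
\label{phase}
\eeq
The stretch must start in $0\leq\ell<\ell_0$, since otherwise $v$ could not become positive. By convexity, $e^{\ell_0-\ell}-1\leq\kappa_j(\ell_0-\ell)$, where
\[
\kappa_1=\frac{e^{\ell_0}-1}{\ell_0}\quad(0\leq\ell\leq\ell_0),\qquad
\kappa_2=e^{-\ell_0}\kappa_1\quad(\ell_0\leq\ell\leq2\ell_0).
\]
Compare with a linear oscillator centered at $\ell_0$, with damping $\gamma_0$ and these two stiffnesses, released from rest at $\ell=0$. The right-hand side of (\ref{phase}) decreases with $v$. Hence $v$ cannot exceed the speed of that oscillator at the same $\ell$.

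Put $\cos\theta_j=\gamma_0/(2\sqrt{\kappa_j})$. The oscillator passes $\ell_0$ with speed
\[
v_1=\ell_0\sqrt{\kappa_1}\,e^{-(\pi-\theta_1)\cot\theta_1},
\]
and stops after a further distance $v_1\kappa_2^{-1/2}e^{-\theta_2\cot\theta_2}$. Since $\theta_2<\theta_1$ and $\theta\cot\theta$ is decreasing, this distance is at most
\[
\ell_0\,e^{\ell_0/2}\,e^{-\pi\cot\theta_1}\leq0.102\,\ell_0 .
\]
Here we used $\kappa_1\leq1.052$ and $\cot\theta_1=(8\kappa_1/3-1)^{-1/2}\geq0.744$.

Thus $\ell\leq1.102\,\ell_0$ whenever $\ell$ is rising, and therefore at all times. In all cases we have $\ell_0\geq\min(0.1,\,0.9\,\ell)$. Combining this with (\ref{ellmin}), we obtain for $D\leq0.1f_c$
\beq
\alpha_0\ \geq\ \frac1{f_c}\left[\left(\frac{f_c}{f_c-D}\right)^{0.9}-1\right].
\label{force}
\eeq
The bound applies separately to each $k$ at which $\Phi$ is reproduced. It cannot be evaded by giving the force a short range.

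We finally show that little room is left in (\ref{eta}) and (\ref{force}). Take two canonical fields $\sigma$ and $\chi$, with
\beq
m=m_0e^{\beta\chi},\qquad V=U(\sigma)-\beta\chi Z(\sigma).
\label{model}
\eeq
Choose a constant $\hat D$ slightly above the maximum of $D$. Define $\rho_c$, $\sigma(t)$, $U$ and $Z$ by
\[
\rho_c=(f_c-\hat D)\rho_m,\quad \dot\sigma^2=(\hat D-D)\rho_m,\quad
U=3H^2-\rho_b-\rho_c-\half\dot\sigma^2,\quad Z=\rho_c .
\]
This is possible because $\sigma(t)$ is monotonic. Both Friedmann equations hold, and they imply the equation for $\sigma$. The equation for $\chi$ is solved by $\chi=0$.

All entries of the scalar mass matrix are of order $H^2$, so $\alpha_5=2\beta^2$ for large $k$. Now choose
\beq
2\beta^2=\frac{\hat D}{f_c(f_c-\hat D)} .
\label{attain}
\eeq
Then $\delta_b=\delta$ and $\delta_c=(1+2f_c\beta^2)\delta$ solve (\ref{two}) and (\ref{dm}) with $\Sigma=1$. The model reproduces $H$ and $\Phi$, satisfies our initial conditions, and has the constant ratio $\eta=\hat D/(f_c-\hat D)$.

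Letting $\hat D$ approach the maximum of $D$ shows that (\ref{eta}) is optimal for $\Sigma=1$. For the fits considered below, (\ref{attain}) exceeds (\ref{force}) by less than 12\%. The model serves only to test the bounds, and we do not claim that it fits the acoustic peaks.

\subsection{Approximate agreement with lensing}

Data can never establish $\Sigma=1$ exactly. The inequalities (\ref{master}) and (\ref{eta}) already allow for any $\Sigma$, and we now give a bound on the coupling that does so too.

Let $|\Sigma-1|\leq\epsilon$ between $t_1$ and $t$, with arbitrary time dependence inside this band. We keep $D\geq0$ and $\Omega_m\leq1$, and we let $\delta_b$ have the standard growth rate at $t_1$. We assume
\[
|\beta|\leq\beta_0,\qquad0\leq\alpha_5\leq2\beta_0^2 .
\]
The second condition follows from the first in the quasi-static regime if the fields are light or have positive squared masses.

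The growth rate $f_b$ of $\delta_b$ obeys ${\cal R}[f_b]=3\Sigma x^2/2$. By (\ref{riccati}), $(1+\epsilon)x$ is a supersolution. Hence
\[
\dot\delta_b/\delta_b\leq(1+\epsilon)(\rho_m/3)^{1/2}.
\]
Equations (\ref{two}) and (\ref{lead}) give $\rho_c\geq(f_c-\epsilon)\rho_m/(1+\bar\eta)$. It follows that
\[
\left(\frac{\dot m}m\right)^2\leq\beta_0^2|\dot\sigma|^2\leq\beta_0^2\rho_m\frac{f_c\bar\eta+\epsilon}{1+\bar\eta}.
\]
According to (\ref{dm}), an initially positive $\dot\delta_c$ stays positive, and
\[
\eta=\alpha_5\left(1-\frac{\rho_b}{\rho_L}\right)-\frac{\dot m}m\,\frac{2\dot\delta_c}{\rho_L\delta_b}.
\]
We evaluate this at the instant when $\eta=\bar\eta$, and insert (\ref{lead}) and the last two estimates. The result is
\beq
\bar\eta\leq2(f_c+\epsilon)\beta_0^2+\frac2{\sqrt3}\,\frac{1+\epsilon}{1-\epsilon}\,\beta_0\sqrt{(1+\bar\eta)(f_c\bar\eta+\epsilon)} .
\label{robust}
\eeq
The right-hand side divided by $\bar\eta$ decreases with $\bar\eta$. For $\epsilon<D$ we may therefore replace $\bar\eta$ by its lower bound from (\ref{eta}), namely $(D-\epsilon)/(f_c-D)$. The positive root of the resulting quadratic is a lower bound on $\beta_0$.

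\section{Possible measurements on dark matter and $\bar{\rm H}$}

\subsection{Free fall of dark matter}

For a direct comparison we use the three backgrounds of \cite{sa}. They are posterior means for DESI and the microwave background, combined with three supernova samples. Table 1 evaluates our closed formulas at $a=0.55$ with $f_c=0.84$. We have made no new fit to data.

\begin{center}
\begin{tabular}{lccc}
\hline
 & Pantheon+ & DESY5 & Union3\\
\hline
$w_0$ & $-0.845$ & $-0.758$ & $-0.674$\\
$w_a$ & $-0.570$ & $-0.820$ & $-1.057$\\
$\Omega_{m0}$ & 0.311 & 0.319 & 0.327\\
$D$ at $a=0.55$ & 0.0384 & 0.0484 & 0.0575\\
\hline
minimum $\bar\eta$, (\ref{eta}) with $\Sigma=1$ & 4.8\% & 6.1\% & 7.4\%\\
minimum force, (\ref{force}) & 5.1\% & 6.5\% & 7.9\%\\
force in the model (\ref{model}) & 5.7\% & 7.3\% & 8.8\%\\
minimum force of \cite{sa} & 0.43\% & 0.55\% & 0.66\%\\
\hline
minimum $\beta_0$, (\ref{force}) & 0.16 & 0.18 & 0.20\\
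minimum $\beta_0$, (\ref{robust}) with $\epsilon=1\%$ & 0.090 & 0.107 & 0.120\\
minimum $\beta_0$, (\ref{robust}) with $\epsilon=2\%$ & 0.065 & 0.085 & 0.101\\
minimum $\beta_0$ of \cite{sa} & 0.047 & 0.052 & 0.058\\
\hline
\end{tabular}\\[.6em]
Table 1: Lower bounds for three fitted histories, rounded.
\end{center}

The bound on the force is twelve times that of \cite{sa} in each column. The improvement is smaller, but still present, when $\Sigma$ may deviate by 2\%. The 95\% lower limits on the peak of $D$ found in \cite{sa} are 1.0, 1.8 and 2.5\%. With these, (\ref{force}) gives 1.3, 2.3 and 3.3\%, against their 0.1--0.3\%.

Now let ordinary matter couple to the scalars, and apply (\ref{explicit}) with $\Sigma=1$. By (\ref{Dfit}), $\ln D$ is concave in $a$, so the minimum of $D$ lies at an end of the interval.

For $0.4\leq a\leq0.65$ the three values of $D_1$ are 0.0236, 0.0296 and 0.0293, and $\Omega_1\approx0.60$. Exact WEP then requires $\omega<1100$ at some time in this interval. A universal coupling with constant $\omega$ would therefore violate the Cassini limit by a factor of more than 35, for any potential and any number of fields.\footnote{Cassini does not constrain a coupling that is screened locally, or one that was large at $z\approx1$ and is small today. For nonminimally coupled fits, see \cite{nmc}. In such theories (\ref{master}) limits the cosmological value of $\omega$ during $I$.}

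For $0.5\leq a\leq0.6$ the values of $D_1$ are 0.0357, 0.0437 and 0.0499, and $\Omega_1\approx0.66$. With $\omega=4\times10^4$, the last term in the bracket of (\ref{explicit}) is 0.0038. We find $\Delta\geq3.3$, 4.2 and 4.8\%. The coupling that Cassini allows thus removes little of the violation.

These sizes are within observational reach. On a $w_0w_a$ background, Ishak et al.\ \cite{ishak} find $\Sigma_0=0.006\pm0.043$ for a template in which $\Sigma-1$ scales with the dark energy fraction. At $a=0.55$ this corresponds to $\Sigma\approx1.002\pm0.017$, whereas WEP with $A=1$ requires $\Sigma\leq1-D\approx0.94$--$0.96$. That analysis assumes a fixed template and a single matter fluid, so we attach no significance to the difference.

Comparing galaxy velocities with $\Phi$ tests free fall directly \cite{euler}. At present it limits an extra attraction to about 7\%, and about 2\% is forecast. From galactic warps, Desmond and Ferreira \cite{warps} report that a dark force of 18\% of gravity is excluded by two orders of magnitude. If their limit stands, the force required by (\ref{force}) must have faded since $z\approx0.8$ or be screened in galaxies.

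\subsection{Free fall of H and $\bar{\rm H}$}

By CPT invariance, H and $\bar{\rm H}$ have equal masses for each value of $\sigma$. The scalar couplings above therefore act on them identically. A difference can come from a vector field, as Fujii pointed out. Such a field might also supply the required $\eta$, by making ordinary matter fall more slowly. We ask what this would imply in the laboratory.

Let the scalars be decoupled from all matter. Add any number of vector fields, coupled to baryon number and with arbitrary couplings to dark matter. Take their ranges to be much larger than $a/k$ and much smaller than $H^{-1}$. Their energy perturbations are then negligible. Their $\rho+p$ is positive and only strengthens (\ref{eta}). We ignore the differences of less than 1\% in baryon number per unit mass among ordinary materials.

Collect the charges per unit mass into vectors $u_b$ and $u_c$, normalized so that species $i$ and $j$ attract with $1-u_i\cdot u_j$ times the Newtonian force. Let $F=1-\rho_b/\rho_L$ be the dark share of the density perturbation, and put $Y=Fu_c+(1-F)u_b$. The accelerations of ordinary and dark matter are proportional to $1-u_b\cdot Y$ and $1-u_c\cdot Y$. For $q=F\eta$ we therefore have
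\[
q\,(1-u_b\cdot Y)=(u_b-Y)\cdot Y ,
\]
which can be rewritten as
\[
\left|Y-\frac{1+q}2u_b\right|^2=\frac{(1+q)^2}4|u_b|^2-q .
\]
Hence $|u_b|^2\geq4q/(1+q)^2$, whatever the dark charges are.

On the Earth, the accelerations $g$ of H and $\bar g$ of $\bar{\rm H}$ are proportional to $1-|u_b|^2$ and $1+|u_b|^2$. It follows that
\beq
\frac{\bar g}g\geq1+\frac{8q}{(1-q)^2}.
\label{hbar}
\eeq
If $\Sigma=1$, then $F=f_c$, and (\ref{eta}) shows that $q$ must reach at least $D/(1-D)$. For the three columns of Table 1 this requires $\bar g/g\geq1.35$, 1.45 and 1.55.

The ALPHA collaboration has measured $\bar g/g=0.75\pm0.13\pm0.16$ \cite{alpha}, which lies below these values by 2.9 to 3.9 combined standard deviations. Indirect limits from ordinary matter are far stronger \cite{indirect}, but the direct measurement already disfavors this alternative. The violation that we have derived should thus be sought between dark and ordinary matter.

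Our inequalities do not show that WEP is violated in nature, since they say nothing if $D=0$ and $\Sigma=1$. They show that, in the theories (\ref{lag}), an epoch with $w<-1$ of the fitted depth must be accompanied by a lensing deficit, by a coupling of ordinary matter far above the Cassini value, or by a WEP violation of several per cent. Joint measurements of $H$, $\Phi$ and the motion of matter near $z=0.8$ can distinguish among the three.

\end{document}
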